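# The binary cycle test by averaging and pigeonhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybnikov and Zaslavsky proved that a gain graph over an abelian group without odd torsion is balanced whenever a basis of its binary cycle space lifts to closed walks of gain zero, provided that the graph is finite or the group has no nonzero infinitely 2-divisible element. We prove both cases in a few lines with one construction: repeatedly replace a cycle by its average with a zero-gain cycle of the same parity. Each step halves the gain, and in a finite graph some cycle must recur. The proof uses only the definitions and the pigeonhole principle.

## 1. The theorem

Let $\Gamma=(V,E)$ be a graph with arbitrarily oriented edges. It may be infinite or disconnected, and may have loops and multiple edges. Let $G$ be an abelian group, written additively, and let $g\colon E\to G$ be a *gain map*.

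An *integral cycle* is a finitely supported function $z\colon E\to\mathbb Z$ whose inflow equals its outflow at every vertex. Its *gain* is
$$g(z)=\sum_{e\in E}z(e)\,g(e),$$
which is additive in $z$. A *binary cycle* is defined in the same way with values in $\mathbb Z/2$, so an integral cycle reduces modulo 2 to a binary cycle.

A closed walk determines an integral cycle, whose value on $e$ is the number of forward traversals of $e$ minus the number of backward ones. The gain and the reduction of the walk are those of this cycle. The gain graph $(\Gamma,g,G)$ is *balanced* if every closed walk has gain $0$. It *passes the binary cycle test* if the space of binary cycles has a basis consisting of reductions of closed walks of gain $0$.

The group $G$ has *no odd torsion* if no nonzero element has odd order. An element $x_0\in G$ is *infinitely 2-divisible* if there are $x_1,x_2,\ldots\in G$ with $x_n=2x_{n+1}$ for all $n\ge0$. Such an element lies in $2^nG$ for every $n$, so the theorem below also covers that other usual meaning of the term.

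**Theorem** (Rybnikov and Zaslavsky [1, Theorems 3.3 and 3.5]). *Suppose that $(\Gamma,g,G)$ passes the binary cycle test. Then it is balanced in each of the following cases:*

*(a) $G$ has no nonzero infinitely 2-divisible element;*

*(b) $\Gamma$ is finite and $G$ has no odd torsion.*

This is the main theorem of [1], where it is applied to liftings of piecewise-linear manifolds. In [1], case (a) also assumes that $G$ has no odd torsion. That assumption is redundant, because elements of odd order are infinitely 2-divisible.

## 2. Earlier proofs and what is new

I know of three earlier routes to the theorem or to part of it.

**The original proof.** The argument in [1, Section 3] goes through three lemmas. It takes a basis of the subgroup $L$ generated by the test walks and runs a descent on the least power of 2 that multiplies a given cycle into $L$. Case (b) then follows from a comparison of ranks. Case (a) uses a further quotient, by the cycles that have finite order modulo $L$.

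**Determinants.** In a finite connected graph, a spanning tree gives coordinates on the integral cycles. In these coordinates a lift of a binary basis has odd determinant; see Liebchen and Rizzi [3] for bases of circuits. By the adjugate formula, this determinant annihilates the gain of every cycle, which gives (b). Kempton, Münch and Yau [4, Section 5] use this determinant to decide for exactly which abelian groups a basis of circuits forces balance. This route does not treat infinite graphs.

**Nakayama's lemma.** The shortest route I know through standard algebra is the following, which I regard as folklore. The test implies that the group $H$ of gains of integral cycles satisfies $H=2H$, and this gives (a). For (b), one shows that $H$ is finitely generated, using a spanning forest or the theorem on subgroups of $\mathbb Z^E$. One then obtains an odd integer annihilating $H$ from Nakayama's lemma [5, Corollary 2.5] or from the structure theorem for finitely generated abelian groups. The difficulty of (b) lies inside the quoted result.

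**What is new.** The contribution of this note is the proof in Section 3. Its first step is the observation behind $H=2H$, but I carry it out on the cycles themselves and write it as an *average*. Averages stay bounded. The sequence that proves (a) therefore also proves (b), by pigeonhole, and the algebraic second half of the earlier arguments is no longer needed. The proof has no auxiliary lemma and uses no spanning tree, rank, determinant, quotient group or theorem on finitely generated groups.

The iteration is borrowed from another subject. Up to the sign of the digits, it is the division map of a radix system in a lattice, whose orbits are well known to be eventually periodic [6, 7]. Its one-dimensional ancestor is the pigeonhole proof that every odd number divides some $2^k-1$. I have not seen it applied to gain graphs, and no result from that subject is assumed.

## 3. Proof of the theorem

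Every binary cycle $c$ is a finite sum of members of the given basis. Adding the corresponding walks gives an integral cycle $d_c$ that reduces to $c$ and has gain $0$. Fix one such $d_c$ for each $c$.

Let $z_0$ be any integral cycle. We show that $g(z_0)=0$. Define
$$z_{n+1}=\frac{z_n+d_c}{2},\qquad\text{where } c=z_n \bmod 2 .$$
Since $z_n$ and $d_c$ have the same parity on every edge, $z_{n+1}$ is again an integral cycle. Taking gains in $z_n+d_c=2z_{n+1}$ gives
$$g(z_n)=2\,g(z_{n+1}).\tag{1}$$
Thus $g(z_0)$ is infinitely 2-divisible, which proves (a).

If $\Gamma$ is finite, there are finitely many $d_c$, so all their entries and those of $z_0$ lie in some interval $[-M,M]$. An average of two numbers in this interval stays in it. Hence every $z_n$ lies in the finite set $(\mathbb Z\cap[-M,M])^E$, and $z_i=z_{i+k}$ for some $i\ge0$ and $k\ge1$. By (1),
$$g(z_0)=2^{i+k}g(z_{i+k})=2^k\cdot2^i g(z_i)=2^k g(z_0).$$
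So the odd number $2^k-1$ annihilates $g(z_0)$, which proves (b). ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### An example

Take the wheel with four spokes, an example from [2]. Let $t_1,\dots,t_4$ be its coherently oriented triangles, and let $r=t_1+t_2+t_3+t_4$ be its rim. Suppose that the four Hamiltonian circuits $h_j=r-t_j$, which reduce to a binary basis, have gain $0$. Starting from $t_1$, the iteration runs as follows.

| $n$ | $z_n$ | $d_c$ | $z_{n+1}$ |
|---|---|---|---|
| 0 | $t_1$ | $h_2+h_3+h_4=2r+t_1$ | $r+t_1$ |
| 1 | $r+t_1$ | $h_1=r-t_1$ | $r$ |
| 2 | $r$ | $h_1+h_2+h_3+h_4=3r$ | $2r$ |
| 3 | $2r$ | $0$ | $r$ |

Here $z_2=z_4$, so $3g(t_1)=0$. Order 3 does occur: take $G=\mathbb Z/3$, with gain $0$ on the spokes and gain $1$ on each rim edge in the direction of $r$.

### The exact range of the test

The proof never uses the independence of the basis, so a spanning set suffices. In (b) it is also enough that $\Gamma$ have finitely many binary cycles. Indeed, every $z_n$ is then supported on the finite union of the supports of $z_0$ and the $d_c$, and this union can replace $E$ in the pigeonhole step.

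With this remark, the two obstructions that appear in the proof are exactly the right ones for each individual graph. Call the test *valid* for $(\Gamma,G)$ if every gain map $E\to G$ that passes it is balanced.

**Proposition.** *Let $\Gamma$ be connected and not a tree, and let $G$ be abelian.*

1. *If $\Gamma$ has finitely many binary cycles, the test is valid for $(\Gamma,G)$ if and only if $G$ has no odd torsion.*
2. *If $\Gamma$ has infinitely many binary cycles, the test is valid for $(\Gamma,G)$ if and only if $G$ has no nonzero infinitely 2-divisible element.*

Necessity in part 1 is due to Rybnikov and Zaslavsky [2, Theorem 5.1]. They exhibit the failure in part 2 on one particular graph, with the additional feature that the test walks are circuits [1, Example 4.1].

*Proof.* Sufficiency has been proved. For necessity, fix a rooted spanning tree. For each non-tree edge $e$, let $F_e$ be the closed walk that follows the tree from the root to the tail of $e$, crosses $e$, and returns through the tree. The reductions of the $F_e$ form the usual fundamental basis of the binary cycle space.

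Suppose $x\ne0$ has odd order $m$. Give one non-tree edge $e$ gain $x$, give all other edges gain $0$, and replace $F_e$ by $F_e^{\,m}$.

Suppose instead that $\Gamma$ has infinitely many binary cycles, and that $x_0\neq0$ and $x_n=2x_{n+1}$ for all $n$. Choose distinct non-tree edges $e_0,e_1,\ldots$. Give $e_n$ gain $x_n$, give all other edges gain $0$, and simultaneously replace each $F_{e_n}$ by $F_{e_n}F_{e_{n+1}}^{-2}$.

In both constructions the reductions of the walks are unchanged, and every walk in the new family has gain $0$. So the test is passed. But the original walk $F_e$, respectively $F_{e_0}$, has nonzero gain, so the gain graph is not balanced. ∎

## References

Statement numbers in [1], [2] and [4] refer to the arXiv versions.

[1] K. Rybnikov and T. Zaslavsky, Criteria for balance in abelian gain graphs, with applications to piecewise-linear geometry, *Discrete Comput. Geom.* 34 (2005), 251–268. arXiv:math/0210052.

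[2] K. Rybnikov and T. Zaslavsky, Cycle and circle tests of balance in gain graphs: forbidden minors and their groups, *J. Graph Theory* 51 (2006), 1–21. arXiv:math/0209316.

[3] C. Liebchen and R. Rizzi, Classes of cycle bases, *Discrete Appl. Math.* 155 (2007), 337–355.

[4] M. Kempton, F. Münch and S.-T. Yau, Relationships between cycle spaces, gain graphs, graph coverings, fundamental groups, path homology, and graph curvature, arXiv:1710.01264 (2017).

[5] M. F. Atiyah and I. G. Macdonald, *Introduction to Commutative Algebra*, Addison-Wesley, 1969.

[6] A. Vince, Replicating tessellations, *SIAM J. Discrete Math.* 6 (1993), 501–521.

[7] K. Scheicher, P. Surer, J. M. Thuswaldner and C. E. van de Woestijne, Digit systems over commutative rings, *Int. J. Number Theory* 10 (2014), 1459–1483. arXiv:1004.3729.
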